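# Randomization Validity of the Papadakis Nearest-Neighbor Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Papadakis method adjusts a field trial by using the residuals of neighboring plots as a covariate. Whether randomization justifies this analysis has been studied mainly by simulation. We answer the question for randomized complete blocks with many treatments and a fixed number of replicates, with no stochastic model for the field. The original method has asymptotically correct standard errors and is never less precise than the unadjusted analysis. Its $F$ test, however, can reject too often. For similar blocks, the null variance is inflated by an explicit factor whose sharp upper bound is $3/2$. One iteration of the method invalidates the standard errors whenever neighboring plots are correlated. At a stable limit of the iteration, the error variance is understated by a factor that depends only on the design and the fitted slope, and so can be removed.

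*Keywords:* analysis of covariance, design-based inference, field trials, many treatments, random permutations.

## 1 Introduction

Variety trials often compare hundreds of treatments with two to four replicates. The blocks are then large, and much of the variation in fertility lies within them. Papadakis (1937) proposed to subtract treatment means from the yields, average the residuals over the neighbors of each plot, and use this average as a covariate. Bartlett (1938) examined the proposal and later suggested iterating it with the improved treatment estimates (Bartlett, 1978).

The ordinary analysis of variance is justified by the randomization alone. It is an old question whether the same is true of the Papadakis analysis. The difficulty is that the covariate is built from outcomes. It depends on the neighbors of a plot and on all plots that received the same treatments as those neighbors. With few replicates, treatment means are not consistent, so this dependence does not fade as the trial grows.

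The main evidence has come from simulation. Wilkinson et al. (1983) found that the original method tends to be conservative and that iteration biases the treatment $F$ ratio upward, and they offered an explanation. Azaïs et al. (1998) noted that the validity properties known for the analysis of variance had no known analogues for neighbor analyses, and they also turned to simulation.

We settle the question as the number of treatments grows, under additive treatment effects and for an arbitrary bounded fertility pattern. The answer has three parts.

1. The original method estimates its own precision correctly, and the adjustment causes no asymptotic loss (Theorem 4.1).
2. Its $F$ statistic is correctly centered, but its spread differs from the nominal one. For similar blocks, a 5% test has limiting size between 5% and 9%, and both ends are attained (Theorem 4.2).
3. Iteration makes the standard errors too small (Theorems 4.3 and 4.4). At a stable limit, multiplying them by a computable number $m(\hat b)$ restores validity.

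**Related literature.** The randomization moments of the unadjusted analysis are due to Welch (1937) and Pitman (1938). Boos and Brownie (1995) study that analysis with many treatments. Design-based results on covariate adjustment, such as Lin (2013), concern covariates that are fixed before the assignment.

Previous theory for the Papadakis method assumes a spatial model. Atkinson (1969), Martin (1982), and Draper and Faraggi (1985) relate it to likelihood methods. Zimmerman and Harville (1989) give conditions for unbiasedness under a postulated model. Monod et al. (1996) construct a valid randomization for a different, linear neighbor analysis. To our knowledge, no limit theorem under randomization was available for the Papadakis method or its iterates.

Our Lemma B.2 is a version of the asymptotic freeness of random permutations (Nica, 1993). The centering used for Theorem 4.4 is the subordination device of free probability (Biane, 1998), which also underlies orthogonal message passing (Ma and Ping, 2017). We prove the versions that we need.

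**Paper organization.** Section 2 describes the experiment, and Section 3 defines the estimators and validity. Section 4 states the main results, and Section 5 evaluates the formulas. Appendices A and B contain the proofs.

## 2 Model

There are $r\ge2$ blocks, each with $v$ plots, and $n=rv$. All limits are taken as $v\to\infty$ with $r$ fixed.

**Assumption 2.1 (Randomization).** In each block, the $v$ treatments are assigned to the plots by a uniform random permutation, independently across blocks. Plot $i$ yields $y_i+\tau_t$ under treatment $t$, where $y$ and $\tau$ are nonrandom.

Every method below removes block means. We therefore take $y$ to sum to zero in each block and $\sum_t\tau_t=0$. Viewing $\tau$ also as a vector on the plots, we write the yields as $Y=y+\tau$. Let $H\subset\mathbb R^n$ consist of the vectors with zero block sums, and let $\Pi$ be the orthogonal projection onto $H$.

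The analyst specifies neighbors through a nonrandom $n\times n$ matrix $N$.

**Assumption 2.2 (Layout).**

(i) $N$ is symmetric and nonnegative, has zero diagonal, and does not link different blocks.

(ii) Each row has a bounded number of nonzero entries and sums to at most one. All but $o(v)$ rows sum to one.

(iii) For each $k$, there is a constant $\nu_k$ such that $(N^k)_{ii}=\nu_k$ for all but $o(v)$ plots.

Thus the layout looks the same from all plots away from the borders. We have $\|N\|\le1$. The $\nu_k$ are the moments of a probability measure $\mu$ on $[-1,1]$ with mean zero and variance $\nu:=\nu_2>0$.

**Example 2.1.** Let each block be a row, with $N_{ij}=1/2$ for adjacent plots. Then $\nu=1/2$ and $\mu$ is the arcsine law.

**Example 2.2.** Let each block be a rectangle with both sides tending to infinity, with weight $1/4$ on each adjacent plot. Then $\nu=1/4$.

Write $w_{[g]}$ for the restriction of a vector $w$ to block $g$.

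**Assumption 2.3 (Field).** The $y_i$ are uniformly bounded. For each block $g$,
$$
\frac{\|y_{[g]}\|^2}{v}\to\sigma_g^2,\qquad 
\frac{\langle y_{[g]},(Ny)_{[g]}\rangle}{v}\to\gamma_{1g},\qquad 
\frac{\|(Ny)_{[g]}\|^2}{v}\to\gamma_{2g}.
$$
Their averages over blocks are denoted by $\sigma^2,\gamma_1,\gamma_2$, and $\sigma^2>0$.

These limits always exist along a subsequence. Trends, discontinuities, and periodic patterns are all allowed, and $N$ need not describe the field correctly.

## 3 Estimators and Validity

### 3.1 Estimators

Call two distinct plots *mates* if they receive the same treatment. Let $S_{ij}=1$ if $i$ and $j$ are mates, and $S_{ij}=0$ otherwise. Then $P=(I+S)/r$ takes treatment means, and $Q=I-P$ takes residuals. These matrices commute with $\Pi$ and satisfy $S^2=(r-1)I+(r-2)S$. For every $w$,
$$
\|Pw\|^2=\frac{\|w\|^2+\langle w,Sw\rangle}{r},\qquad 
\|Qw\|^2=\frac{(r-1)\|w\|^2-\langle w,Sw\rangle}{r}. \tag{3.1}
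$$

Given a covariate $x\in H$, the analysis of covariance computes
$$
\hat b=\frac{\langle Qx,Y\rangle}{\|Qx\|^2},\qquad \hat\tau=P(Y-\hat bx),
$$
with $\hat b=0$ if $Qx=0$. Put $z=y-\hat bx$. The estimation error is $\hat\tau-\tau=Pz$, and the residual vector is $Qz$.

Let $N_0=\Pi N\Pi$ and $\hat\tau^{(0)}=PY$. At step $k\ge1$, the Papadakis analysis uses
$$
x^{(k)}=N_0\bigl(Y-\hat\tau^{(k-1)}\bigr)
$$
to obtain $\hat b^{(k)}$, $\hat\tau^{(k)}$, and $z^{(k)}$. Step 1 is the original method, and the later steps are Bartlett's iteration.

### 3.2 Validity

Define
$$
V=\frac{\|Pz\|^2}{v-1},\qquad \hat V=\frac{\|Qz\|^2}{(r-1)(v-1)-1}.
$$
The second quantity is the residual mean square. The next proposition identifies the first as the true error variance.

**Proposition 3.1.** *Suppose that Assumption 2.1 holds, and condition on the partition of the plots into sets of mates. At every step, and for every $c\in\mathbb R^v$ with $\sum_tc_t=0$, the estimator $\sum_tc_t\hat\tau_t$ is unbiased and has variance $V\|c\|^2/r$.*

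The reported variance of this contrast is $\hat V\|c\|^2/r$. We omit the usual allowance for estimating the slope, which has relative order $1/v$ when $\|x\|^2$ and $\|Qx\|^2$ are of order $v$. Accordingly, we call an analysis *asymptotically valid* if $V/\hat V\xrightarrow{p}1$. When $\tau=0$, the ratio $V/\hat V$ is also the $F$ ratio of the adjusted yields.

## 4 Asymptotic Theory

Assumptions 2.1–2.3 are in force throughout this section.

### 4.1 The original method

Let
$$
K=(r-1)\gamma_2+\nu\sigma^2,\qquad b_*=\frac{r\gamma_1}{K},\qquad 
\sigma_*^2=\sigma^2-\frac{(r-1)\gamma_1^2}{K}.
$$
Since $\gamma_1^2\le\sigma^2\gamma_2$, we have $0<\sigma_*^2\le\sigma^2$.

**Theorem 4.1.** *At step 1, the following statements hold.*

*(i) $\hat b\xrightarrow{p}b_*$.*

*(ii) Both $V$ and $\hat V$ converge in probability to $\sigma_*^2$.*

*(iii) If $\sum_tc_t=0$ and $\max_t|c_t|/\|c\|\to0$, then*
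$$
\frac{\sum_tc_t(\hat\tau_t-\tau_t)}{\|c\|(\hat V/r)^{1/2}}\xrightarrow{d}\mathrm{Normal}(0,1).
$$

Without adjustment, $V$ converges to $\sigma^2$. The method therefore gains precision whenever $\gamma_1\ne0$, and it loses nothing otherwise. Any conservatism of $\hat V$ in small trials disappears as $v$ grows.

Next, consider testing $\tau=0$. The statistic $F=V/\hat V$ is referred to the $F$ distribution, under which $\sqrt v(F-1)$ has limiting variance $2r/(r-1)$. To describe its actual distribution, put $b'=(r-1)b_*/r$ and
$$
A_g=\sigma_g^2-2b'\gamma_{1g}+b'^2\gamma_{2g},\qquad 
B_g=\frac{\nu b_*^2}{r^2}\sum_{h\ne g}\sigma_h^2,\qquad 
C_g=\sigma_g^2-b'\gamma_{1g}.
$$
Let $\omega_g=A_g+B_g$, whose average over blocks is $\sigma_*^2$. With $\sum_{g\ne h}$ running over ordered pairs, define
$$
\kappa=\frac{1}{r(r-1)\sigma_*^4}\Biggl[\sum_{g\ne h}\omega_g\omega_h+\frac{2\nu b_*^2}{r^2}\sum_g\Bigl(\sum_{h\ne g}C_h\Bigr)^2\Biggr]. \tag{4.1}
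$$

**Theorem 4.2.** *Suppose that $\tau=0$. At step 1,*
$$
\sqrt v\,(F-1)\xrightarrow{d}\mathrm{Normal}\Bigl(0,\frac{2r\kappa}{r-1}\Bigr).
$$
*The same limit holds for the extra-sum-of-squares statistic of the analysis of covariance. Moreover:*

*(i) For every field, $\kappa\le1+r/\{2(r-1)\}$.*

*(ii) If $(\sigma_g^2,\gamma_{1g},\gamma_{2g})$ is the same for all blocks, then*
$$
\kappa=1+\frac{2(r-1)\nu b_*^2}{r^2}\in[1,3/2].
$$
*For every $r$, the value $3/2$ is attained in Example 2.1.*

When $\kappa>0$, the test of nominal level $\alpha$ has limiting size $1-\Phi\bigl(\Phi^{-1}(1-\alpha)/\sqrt\kappa\bigr)$. For similar blocks and $\alpha<1/2$, it therefore rejects too often exactly when the adjustment improves precision. At $\kappa=3/2$, the nominal levels 5% and 1% become 9.0% and 2.9%.

**Remark 4.1 (Correcting the test).** Under $\tau=0$, we can estimate $\omega_g$ by $\|z_{[g]}\|^2/v$ and $C_g$ by $\langle z_{[g]},Y_{[g]}\rangle/v$. Substituting these, $\hat b$, and $\hat V$ into (4.1) gives a consistent $\hat\kappa$. If $\kappa>0$, then $\{v(r-1)/(2r\hat\kappa)\}^{1/2}(F-1)$ is asymptotically standard normal. Recomputing the whole analysis under fresh randomizations also gives a valid test.

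### 4.2 The iterated method

Validity is already lost at step 2.

**Theorem 4.3.** *Suppose that $\gamma_1\ne0$, and put $\delta=\nu\hat b^{(1)}\hat b^{(2)}/r$. With probability tending to one, $\delta$ lies between two positive constants. At step 2,*
$$
V=(1+2\delta)\hat V+\delta^2\sigma^2+o_P(1),\qquad 
V/\hat V\ge(1+\delta)^2-o_P(1).
$$

We now consider the limit of the iteration. Any limit $(\hat\tau,\hat b)$ satisfies
$$
\hat\tau=P\bigl\{Y-\hat bN_0(Y-\hat\tau)\bigr\}. \tag{4.2}
$$
Let $G$ be the restriction of $PN_0P$ to the $(v-1)$-dimensional space $PH$. With the slope held at $b$, the iteration converges from every starting point if and only if $|b|\,\|G\|<1$. This motivates the following condition.

**Assumption 4.1 (Stability).** The pair $(\hat\tau,\hat b)$ solves (4.2). For some $\varepsilon>0$, we have $|\hat b|\,\|G\|\le1-\varepsilon$ with probability tending to one.

The slope may depend on the data in any way. Since $\|G\|\le1$, the inequality holds whenever $|\hat b|\le1-\varepsilon$. Define $V$ and $\hat V$ using $x=N_0(Y-\hat\tau)$ and $z=y-\hat bx$, and let
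$$
m(b)=\frac{1}{v-1}\operatorname{tr}(I-bG)^{-1}.
$$
This function can be computed from the field plan alone.

**Theorem 4.4.** *Under Assumption 4.1, the following statements hold.*

*(i) $V=m(\hat b)^2\hat V+o_P(1)$.*

*(ii) $m(\hat b)\ge1+\nu\hat b^2/(2r)-o_P(1)$.*

*(iii) If $\hat b$ is the analysis of covariance slope for $x$ and $\gamma_1\neq0$, then $|\hat b|$ is bounded away from zero in probability.*

*(iv) If $\inf_b(\sigma^2-2b\gamma_1+b^2\gamma_2)>0$, then $V/\{m(\hat b)^2\hat V\}\xrightarrow{p}1$.*

The condition in (iv) only excludes fields that are perfectly predictable from neighbor averages. Under the conditions of (iii) and (iv), the standard errors are too small. Moreover, the test based on $V/\hat V$ rejects a true null hypothesis with probability tending to one. Multiplying the standard errors by $m(\hat b)$ makes the analysis asymptotically valid.

**Remark 4.2 (Scope).** We do not prove that the iteration converges when the slope is re-estimated. Theorem 4.4 describes its limit when that limit is stable. The intermediate steps $k\ge3$ are not covered.

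## 5 Numerical Illustration

In Example 2.1, the proof of Theorem 4.4 gives
$$
m(b)\xrightarrow{p}\frac{2r-1}{r-1+\sqrt{r^2-(2r-1)b^2}},\qquad |b|<1. \tag{5.1}
$$
This is the return generating function of simple random walk on the $2r$-regular tree (Kesten, 1959).

Table 1 evaluates our formulas for rows whose lag-one and lag-two correlations are $0.8$ and $0.64$. The last column refers to the limit of the iteration with slope $0.9$. All entries are limiting values, and no simulation is involved.

**Table 1.** Limiting values for blocks laid out as rows.

| $r$ | $b_*$ | $\sigma_*^2/\sigma^2$ | $\kappa$ | Size of the 5% test | $m(0.9)^2$ |
|---|---|---|---|---|---|
| 2 | 1.21 | 0.52 | 1.37 | 8.0% | 1.77 |
| 3 | 1.12 | 0.40 | 1.28 | 7.3% | 1.40 |
| 4 | 1.08 | 0.35 | 1.22 | 6.8% | 1.27 |

## Appendix A: Proofs

Throughout, $C$ denotes a constant that does not depend on $v$. If $\|z\|^2=O_P(v)$, then (3.1) gives
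$$
V-\hat V=\frac{\langle z,Sz\rangle}{(r-1)v}+O_P(1/v). \tag{A.1}
$$

### A.1 Proof of Proposition 3.1

Put $z^{(0)}=y$. Since $Y-\hat\tau^{(k-1)}=y-Pz^{(k-1)}$, induction shows that each $z^{(k)}$ depends only on $y$ and the partition.

Given the partition, the treatment labels are assigned to its classes uniformly. Hence the errors $e_t=\hat\tau_t-\tau_t$ are a uniform permutation of fixed numbers, with $\sum_te_t=0$ and $r\sum_te_t^2=\|Pz\|^2$. It follows that $\sum_tc_te_t$ has mean zero and variance $\|c\|^2\sum_te_t^2/(v-1)$. ∎

### A.2 Proof of Theorem 4.1

At step 1, $x=N_0Qy=\{(r-1)N_0y-N_0Sy\}/r$. The matrices $N_0$ and $N_0^2-\nu I$ are centered in the sense of Lemma B.2. That lemma and the formula for $S^2$ give
$$
\|N_0Sy\|^2=\nu\|Sy\|^2+o_P(v)=n(r-1)\nu\sigma^2+o_P(v).
$$
They also show that $\langle y,Sy\rangle$, $\langle x,Sy\rangle$, and $\langle x,Sx\rangle$ are $o_P(v)$, and that
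$$
\frac{\|x\|^2}{n}\xrightarrow{p}\frac{(r-1)K}{r^2},\qquad 
\frac{\langle x,y\rangle}{n}\xrightarrow{p}\frac{(r-1)\gamma_1}{r}. \tag{A.2}
$$
Consequently,
$$
\frac{\|Qx\|^2}{n}\xrightarrow{p}\frac{(r-1)^2K}{r^3},\qquad 
\frac{\langle x,Qy\rangle}{n}=\frac{\langle Qy,N_0Qy\rangle}{n}\xrightarrow{p}\frac{(r-1)^2\gamma_1}{r^2}. \tag{A.3}
$$
This proves (i). It also follows that $\|z\|^2/n\xrightarrow{p}\sigma_*^2$ and $\langle z,Sz\rangle=o_P(v)$, so (3.1) proves (ii).

For (iii), condition on the partition. With probability tending to one, the $e_t$ are bounded by a constant and their mean square is bounded away from zero. The permutation central limit theorem (Hájek, 1961) gives asymptotic normality of $\sum_tc_te_t$ for such scores when $\max_t|c_t|/\|c\|\to0$. Proposition 3.1 and (ii) identify the standardization. ∎

### A.3 Proof of Theorem 4.2

For a fixed real $b$, put $z(b)=y-bx$ and $T(b)=\langle z(b),Sz(b)\rangle$. In Steps 1–3, define $A_g,B_g,C_g,\omega_g$ with $b$ in place of $b_*$. Let $\rho=b/r$ and $C_{-g}=\sum_{h\ne g}C_h$. We first show that
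$$
\frac{T(b)}{\sqrt v}\xrightarrow{d}\mathrm{Normal}(0,\Sigma),\qquad 
\Sigma=2\sum_{g\ne h}\omega_g\omega_h+4\nu\rho^2\sum_gC_{-g}^2. \tag{A.4}
$$

**Step 1: Revealing the treatments in order.** Put $a=y-(r-1)\rho N_0y$. This vector is nonrandom, has bounded entries, and belongs to $H$. We have $z(b)=\Pi(a+\rho NSy)$.

Let $S_k$ be the part of $S$ that links plots with treatments $1,\dots,k$. Define
$$
z^k=a+\rho NS_ky,\qquad q^k=\rho NS_kz^k,\qquad T_k=\langle z^k,S_kz^k\rangle.
$$
The block means of $z^v$ have expectation zero and are $O_P(v^{-1/2})$ by Lemma B.1. Removing them changes $T_v$ by $O_P(1)$. Hence $T(b)=T_v+O_P(1)$.

Let $\mathcal F_k$ record the plots of the first $k$ treatments, and put $\ell=v-k$. Given $\mathcal F_k$, the plots $i_1,\dots,i_r$ of treatment $k+1$ are independent. Each $i_g$ is uniform on the set $R_g$ of the $\ell$ remaining plots of block $g$.

Put $D=S_{k+1}-S_k$. Since $N$ has zero diagonal and does not link blocks, $DND=0$. Expanding the quadratic form gives
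$$
T_{k+1}-T_k=\xi_{k+1}+\rho^2\langle NDy,S_kNDy\rangle,
$$
where
$$
\xi_{k+1}=\sum_{g\ne h}\bigl(z^k_{i_g}z^k_{i_h}+2q^k_{i_g}y_{i_h}\bigr).
$$
Both terms in the increment are bounded. The second vanishes unless two of the new plots have neighbors that are mates under $S_k$. This event has conditional probability at most $C/\ell$. Therefore
$$
T(b)=\sum_{k=1}^v\xi_k+O_P(\log v).
$$

**Step 2: Conditional means.** Write $[w]_g$ for the average of $w$ over $R_g$, and drop the superscript $k$. Then
$$
\mathbb E(\xi_{k+1}\mid\mathcal F_k)=\sum_{g\ne h}\bigl([z]_g[z]_h+2[q]_g[y]_h\bigr).
$$
Sampling without replacement gives $\mathbb E[y]_g^2\le C/\ell$ and $\mathbb E[a]_g^2\le C/\ell$.

Condition on the entire assignment in block $g$. The sum of $NS_ky$ over $R_g$ is then a sum of $r-1$ linear permutation statistics with mean zero. Its variance is at most $C\|N\mathbf 1_{R_g}\|^2\le C\ell$. Thus $\mathbb E[z]_g^2\le C/\ell$.

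Finally, $\ell[q]_g$ is a sum of local statistics, each with mean zero in the tree model of Lemma B.1. That lemma gives $\mathbb E[q]_g^2\le C\min(1,v/\ell^2)$. By the Cauchy–Schwarz inequality,
$$
\sum_k\mathbb E\bigl|\mathbb E(\xi_{k+1}\mid\mathcal F_k)\bigr|
\le C\sum_{\ell=1}^v\Bigl\{\frac1\ell+\frac{1}{\sqrt\ell}\min\Bigl(1,\frac{\sqrt v}{\ell}\Bigr)\Bigr\}=O(v^{1/4}).
$$

**Step 3: Conditional variances.** Fix $u\in(0,1)$ and let $k=\lfloor uv\rfloor$. The averages of $z,q,y$ over each $R_g$ tend to zero in probability. Thus covariances between distinct pairs of blocks vanish in the limit. Up to $o_P(1)$, the conditional variance of $\xi_{k+1}$ is
$$
\sum_{g\ne h}\Bigl(2[z^2]_g[z^2]_h+4[q^2]_g[y^2]_h+8[zq]_g[zy]_h+4[qy]_g[qy]_h\Bigr), \tag{A.5}
$$
where products of vectors are taken entrywise.

We evaluate the averages by Lemma B.1. In the tree model, each neighbor of a plot has a revealed treatment with probability $u+o(1)$, independently of the others. Its mates are independent uniform plots of the other blocks. Since $\sum_jN_{ij}^2=\nu$ for all but $o(v)$ plots, we obtain the following limits in probability:
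$$
[y^2]_g\to\sigma_g^2,\qquad [z^2]_g\to A_g+uB_g,\qquad [zy]_g\to C_g,\qquad [qy]_g\to0,
$$
$$
[q^2]_g\to u\nu\rho^2\sum_{h\ne g}(A_h+uB_h),\qquad [zq]_g\to u\nu\rho^2C_{-g}.
$$
Hence (A.5) converges to
$$
\frac{d}{du}\Bigl\{2u\sum_{g\ne h}(A_g+uB_g)(A_h+uB_h)\Bigr\}+8u\nu\rho^2\sum_gC_{-g}^2.
$$
The integral of this expression over $[0,1]$ is $\Sigma$. By bounded convergence,
$$
\frac1v\sum_k\operatorname{Var}(\xi_{k+1}\mid\mathcal F_k)\xrightarrow{p}\Sigma.
$$
A martingale with bounded increments and this variance limit is asymptotically normal after division by $\sqrt v$ (Hall and Heyde, 1980, Section 3.2). Together with Steps 1 and 2, this proves (A.4).

**Step 4: The estimated slope.** The function $T$ is a quadratic polynomial in $b$. Applying (A.4) at three values shows that its coefficients are $O_P(\sqrt v)$. Hence $T(\hat b)=T(b_*)+o_P(\sqrt v)$. The limit for $F$ now follows from (A.1) and Theorem 4.1.

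The extra-sum-of-squares statistic replaces $\|Pz\|^2$ by $\|Pz\|^2-\langle z,x\rangle^2/\|x\|^2$. The normal equation $\langle Qx,z\rangle=0$ gives
$$
(r-1)\langle z,x\rangle=\langle z,Sx\rangle=-T'(\hat b)/2=O_P(\sqrt v).
$$
By (A.2), the two statistics differ by $O_P(1/v)$.

**Step 5: Bounds on $\kappa$.** Since the $\omega_g$ average to $\sigma_*^2$, we have $\sum_{g\ne h}\omega_g\omega_h\le r(r-1)\sigma_*^4$. By Cauchy–Schwarz, $\nu(b_*/r)^2C_{-g}^2\le B_g\sum_hA_h$. The second term in the brackets of (4.1) is therefore at most
$$
2\Bigl(\sum_gA_g\Bigr)\Bigl(\sum_gB_g\Bigr)\le\frac{r^2\sigma_*^4}{2}.
$$
This proves (i).

For similar blocks, $\omega_g=C_g=\sigma_*^2$. Therefore
$$
\kappa-1=\frac{2(r-1)\nu\gamma_1^2}{K^2}\le\frac{2\,(r-1)\gamma_2\cdot\nu\sigma^2}{\{(r-1)\gamma_2+\nu\sigma^2\}^2}\le\frac12.
$$
In Example 2.1, let $y_i$ be $\cos(i\vartheta)$ minus its block mean, where $\cos^2\vartheta=1/\{2(r-1)\}$. Then $\gamma_1^2=\sigma^2\gamma_2$ and $(r-1)\gamma_2=\nu\sigma^2$, so equality holds throughout. This proves (ii).

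The estimators in Remark 4.1 are consistent by the calculation of Step 3, taken over whole blocks with $u=1$. ∎

### A.4 Proof of Theorem 4.3

Write $x_k,z_k,b_k$ for the quantities at step $k$. The normal equation at step 1 and Section A.2 give
$$
\langle Pz_1,x_1\rangle=\frac{\langle z_1,Sx_1\rangle}{r-1}=o_P(v).
$$
Thus, by (A.2),
$$
\langle x_2,Qy\rangle=\langle y-Pz_1,x_1\rangle=\frac{n(r-1)\gamma_1}{r}+o_P(v).
$$
By Cauchy–Schwarz, $\|Qx_2\|^2$ is at least of order $v$. It is also at most of order $v$. Hence $b_2$ has the sign of $\gamma_1$ and is bounded away from zero and infinity, with probability tending to one. The same is true of $b_1$, which proves the first claim.

Put $a_1=y-(r-1)b_1N_0y/r$, so that $z_1=a_1+(b_1/r)N_0Sy$. Substitute this into $z_2=y-b_2N_0(y-Pz_1)$. With $\eta=\delta/r$, we obtain
$$
z_2=a_2+\eta Sy+W,
$$
where $a_2=y-b_2N_0y+(b_2/r)N_0a_1$ and
$$
W=\frac{b_2}{r}N_0Sa_1+\frac{b_1b_2}{r^2}\bigl\{(N_0^2-\nu I)Sy+N_0SN_0Sy\bigr\}.
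$$
Every term of $W$ begins with a centered matrix followed by $S$. By Lemma B.2, $W$ contributes $o_P(v)$ to each of the following inner products:
$$
\begin{aligned}
\langle z_2,Sz_2\rangle&=(r-1)\{2\eta\langle a_2,y\rangle+(r-2)\eta^2\|y\|^2\}+o_P(v),\\
\langle z_2,Qy\rangle&=\frac{r-1}{r}\{\langle a_2,y\rangle-\eta\|y\|^2\}+o_P(v).
\end{aligned}
$$
The normal equation at step 2 gives $\langle z_2,Qy\rangle=\|Qz_2\|^2$. Therefore $\langle a_2,y\rangle/n=\hat V+\eta\sigma^2+o_P(1)$. Substituting into (A.1) yields
$$
V-\hat V=2\delta\hat V+\delta^2\sigma^2+o_P(1).
$$
Equivalently, $V-(1+\delta)^2\hat V=\delta^2(\sigma^2-\hat V)+o_P(1)$. Since $\|Qz_2\|\le\|Qy\|$, we have $\hat V\le\sigma^2+o_P(1)$. The bound on the ratio follows by considering $\hat V\ge\sigma^2/2$ and $\hat V<\sigma^2/2$ separately. ∎

### A.5 Proof of Theorem 4.4

All operators in this proof act on $H$. For complex $b$ with $|b|\,\|G\|<1$, define
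$$
M=I-bN_0,\qquad \theta(b)=(I-bG)^{-1}PMy,\qquad \zeta(b)=M\{y-\theta(b)\}.
$$
Then $P\zeta(b)=0$. Equation (4.2) says that $Pz=\theta(\hat b)$ and $Qz=\zeta(\hat b)$. Put
$$
\Delta(b)=\frac1v\bigl\{(r-1)\theta(b)^\top\theta(b)-m(b)^2\zeta(b)^\top\zeta(b)\bigr\}.
$$
Claim (i) is equivalent to $\Delta(\hat b)\xrightarrow{p}0$.

**Step 1: Small slopes.** Let $b$ be real and fixed. Define
$$
f(t)=\frac{\lambda-1+bt}{(r-1)\lambda+1-bt},\qquad t\in[-1,1].
$$
By the implicit function theorem at $(b,\lambda)=(0,1)$, for all small $|b|$ we can choose $\lambda$ near one such that
$$
\int f\,d\mu=0,\qquad (r-1)\sup|f|\le\tfrac12. \tag{A.6}
$$
Put $U=f(N_0)$ and $R=\{(r-1)\lambda I+M\}^{-1}$. Then $U$ is centered and $\|US\|\le1/2$. Direct calculation gives
$$
\lambda Q+MP=\frac1rR^{-1}(I-US),\qquad rR=\frac{I+U}{\lambda}. \tag{A.7}
$$

Let $w=\theta+\zeta/\lambda$, so that $Pw=\theta$ and $\lambda Qw=\zeta$. Then $(\lambda Q+MP)w=My$. By (A.7),
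$$
w=\sum_{k\ge0}(US)^k\,rRMy.
$$
Lemma B.2 applies to every term in the expansion of $\langle w,Sw\rangle$, and the terms are bounded geometrically. Hence $\langle w,Sw\rangle=o_P(v)$. By (3.1),
$$
(r-1)\|\theta\|^2-\lambda^{-2}\|\zeta\|^2=o_P(v). \tag{A.8}
$$

If $h\in PH$ and $(\lambda Q+MP)w'=h$, then $(I-bG)Pw'=h$. Therefore
$$
\operatorname{tr}(I-bG)^{-1}=\operatorname{tr}\{(\lambda Q+MP)^{-1}P\}
=\frac{1}{r\lambda}\sum_{k\ge0}\operatorname{tr}\{(US)^k(I+U)(I+S)\}.
$$
Expand the products and use $S^2=(r-1)I+(r-2)S$. Apart from the identity in the term $k=0$, only nonempty alternating products of $U$ and $S$ occur. Lemma B.2 gives $m(b)\xrightarrow{p}1/\lambda$. With (A.8), this shows that $\Delta(b)\xrightarrow{p}0$ for each small real $b$.

**Step 2: All stable slopes.** Lemma B.2 gives
$$
\operatorname{tr}G=o_P(v),\qquad \operatorname{tr}G^2=\frac{v\nu}{r}+o_P(v). \tag{A.9}
$$
In particular, $\|G\|$ is bounded away from zero in probability, so $\hat b$ is bounded in probability.

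Every subsequence has a further subsequence along which, almost surely, $\|G\|$ stays bounded below and $\Delta(b)\to0$ at all small rational $b$. Fix such a realization. Along any further subsequence on which $\|G\|\to g_0$, the functions $\Delta$ are eventually analytic and uniformly bounded on the disk $|b|<(1-\varepsilon/2)/g_0$. By Vitali's theorem, they converge to zero uniformly on its compact subsets. Hence
$$
\sup\{|\Delta(b)|:|b|\,\|G\|\le1-\varepsilon\}\xrightarrow{p}0,
$$
which proves (i).

**Step 3: The remaining claims.** For $|t|<1$, we have $(1-t)^{-1}\ge1+t+t^2/2$. Applying this to the eigenvalues of $\hat bG$ and using (A.9) proves (ii).

For (iii), put $s=y-\theta(\hat b)$, so that $x=N_0s$ and $\|s\|\le C\sqrt v$. The normal equation $\langle x,\zeta\rangle=0$ reads $\langle s,N_0s\rangle=\hat b\|N_0s\|^2$. Also, $P\zeta=0$ gives $s-Qy=\hat bPN_0s$. Thus $|\langle Qy,N_0Qy\rangle|\le C|\hat b|v$, and (A.3) proves the claim.

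For (iv), note that $My=\zeta+M\theta$ and $m(\hat b)\le1/\varepsilon$. By (i), $\|My\|\le C\|\zeta\|+o_P(\sqrt v)$. The hypothesis bounds $\|My\|^2/v$ away from zero, and hence also $\hat V$. Now apply (i).

Finally, for the arcsine law, the first condition in (A.6) becomes
$$
r^2\lambda^2=\{(r-1)\lambda+1\}^2-b^2.
$$
Its root near one gives (5.1) for small $b$. Vitali's theorem extends the formula to $|b|<1$. ∎

## Appendix B: Lemmas

Join two plots if they are neighbors or mates. This graph has bounded degree. Call $\phi_i$ a *local statistic* if it is bounded by a constant and is determined by a ball of fixed radius around $i$. The vertices of the ball are marked with their plot indices and treatment labels.

The *tree model* at $i$ is constructed as follows. Start with a copy of the block of $i$, and give its plots independent uniform labels. For each plot and each other block, attach a new copy of that block. Declare a uniformly chosen plot of the new copy to be a mate, with the same label. Repeat this for all remaining plots of the new copies, making all choices independently.

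**Lemma B.1.** *Let the $\phi_i$ be local statistics with a common radius and bound. Then $\operatorname{Var}(\sum_i\phi_i)=O(v)$. Moreover, $\mathbb E\phi_i$ differs from its value in the tree model by $O(1/v)$, uniformly in $i$.*

*Proof.* Exchanging the treatments of two plots in one block changes a bounded number of balls. It therefore changes $\sum_i\phi_i$ by $O(1)$. Reveal the permutations one entry at a time. The conditional laws given two values of the next entry are coupled by one exchange. Thus the $n$ martingale differences are bounded, which proves the first claim.

For the second claim, explore the ball around $i$ one treatment at a time. Only a bounded number of labels and mates are drawn. These draws can be coupled with independent uniform draws, with failure probability $O(1/v)$. The probability that a new mate lies within any fixed neighbor distance of an earlier plot is also $O(1/v)$. Outside these events, the ball agrees with the ball in the tree model. ∎

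Call $U=f(N)$ *centered* if $f$ is a fixed continuous function with $\int f\,d\mu=0$.

**Lemma B.2.** *Let $f_0,f_1$ be continuous, let $k\ge1$, and let $U_1,\dots,U_{k-1}$ be centered. Then*
$$
\langle f_0(N)y,\;SU_1S\cdots U_{k-1}S\,f_1(N)y\rangle=o_P(v).
$$
*Every fixed nonempty product in which $S$ alternates with centered matrices has trace $o_P(v)$. Both statements remain true on $H$ with $N_0$ in place of $N$.*

*Proof.* By uniform approximation, it suffices to consider polynomials. A centered polynomial in $N$ has bounded entries and boundedly many nonzero entries per row. By Assumption 2.2(iii), its diagonal vanishes outside $o(v)$ plots. Deleting the diagonal therefore changes the expressions in the lemma by $o(v)$. By Assumption 2.2(ii), the bounded vector $f_1(N)y$ has block means $o(1)$.

Expand each expression as a sum over walks, and apply Lemma B.1. In the tree model, a $U$ step moves to a different plot in the same copy. Hence every $S$ step enters a new copy. Such a walk never returns to its starting point, which proves the claim about traces.

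In the inner product, the last step lands on a uniform plot of a new copy, independently of the preceding weights. Its expected contribution is thus a bounded multiple of a block mean of $f_1(N)y$. This proves the first claim.

Finally, Assumption 2.2(ii) gives $\|N\mathbf 1_g-\mathbf 1_g\|=o(\sqrt v)$ for the indicator $\mathbf 1_g$ of each block. Hence $\|N\Pi-\Pi N\|\to0$. Since $S$ commutes with $\Pi$ and $I-\Pi$ has rank $r$, replacing $N$ by $N_0$ on $H$ changes each expression by $o(v)$. ∎
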